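\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{exa}[thm]{Example}
\numberwithin{equation}{section}
\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\LC}{\mathfrak{LC}}
\newcommand{\MM}{\mathfrak{M}}
\newcommand{\KK}{\mathfrak{K}}
\newcommand{\SL}{\mathfrak{S}}
\newcommand{\ep}{\varepsilon}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Gto}{\xrightarrow{G}}
\DeclareMathOperator{\Int}{Int}
\DeclareMathOperator{\Var}{Var}

\begin{document}
\title[The optimal topology for monotone Carath\'eodory semiflows]
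{The optimal topology of continuity for monotone Carath\'eodory skew-product semiflows}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A necessary and sufficient condition is given for the convergence of the solutions of cooperative Carath\'eodory differential equations with constant delay. They converge if and only if the same is true for the scalar ordinary equations obtained by freezing all the off-diagonal variables. No uniformity of the $m$-bounds or of the $l$-bounds is assumed. This identifies the coarsest topology which makes the skew-product semiflow continuous on the set of all cooperative vector fields, and it is shown that no family of seminorms generates it. Under a one-sided condition on the diagonal, which contains the pointwise continuity results of Longo, Novo and Obaya, the optimal topology is that of locally uniform convergence of the time primitives at a countable dense set of points. For positive solutions of sublinear cooperative equations the same is true without any further hypothesis. Consequences for attracting equilibria and for two biological models are derived.
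\end{abstract}
\keywords{Carath\'eodory delay differential equations, topologies of continuity, cooperative systems, $G$-convergence, sublinear skew-product semiflows.}
\maketitle

\section{Introduction}

We consider families of delay differential equations
\begin{equation}\label{eq:dde}
x'(t)=f\big(t,x(t),x(t-1)\big),\qquad f\in E,
\end{equation}
where the elements of $E$ are cooperative Lipschitz Carath\'eodory functions from $\R\times\R^{2N}$ to $\R^N$, and the initial data lie in $\CC=C([-1,0],\R^N)$. The methods of topological dynamics require a topology on $E$ for which the induced skew-product semiflow is continuous. A coarser topology has more compact sets and more recurrence, so one wants the coarsest possible. Our purpose is to determine it.
\par\smallskip
The use of the time primitives of the vector field in problems of continuous dependence is classical; see Kurzweil~\cite{Ku}, Kurzweil and Vorel~\cite{KV}, Kart\'ak~\cite{Ka} and Biles~\cite{Bi}. Artstein~\cite{A1,A2} studied best possible results, and found necessary and sufficient conditions under integral Lipschitz assumptions. Longo et al.~\cite{LNO1,LNO2,LNO3} developed strong and weak topologies of integral type for families whose $m$-bounds or $l$-bounds are controlled uniformly. Assumptions of this kind also underlie the recent extension~\cite{LNOS} to generalized equations. For one-sided Lipschitz fields, weak stability and averaging are studied in Bouchut et al.~\cite{BJM} and Donchev et al.~\cite{DKQ}. The stability of flows of coordinate-wise increasing fields is treated in Lions and Seeger~\cite{LS}.
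\par\smallskip
The closest work is Longo, Novo and Obaya~\cite{LNO}. Its Theorems~3.14 and~3.17 show that the strong pointwise topology $\T_P$ is a topology of continuity for cooperative equations in two cases: when the diagonal Lipschitz coefficients are $L^1_{loc}$-bounded, and when the vector fields are also nondecreasing in the diagonal variables. For the weak pointwise topology $\sigma_P$, the $m$-bounds are required in addition to be $L^1_{loc}$-equicontinuous. These are sufficient conditions. Here they are replaced by a condition which is necessary and sufficient on the whole cooperative class. We take from~\cite{LNO} the idea of enclosing a variable between two constants on short time intervals, but we compare solutions instead of integrals of the vector fields. The convergence of equations defined through their solutions is the $G$-convergence of Piccinini~\cite{Pi}. A passage from scalar equations to quasimonotone systems, for the different problem of existence, is found in Cid~\cite{Cid}.
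\par\smallskip
The contents of the paper are as follows. Section~\ref{sec:prelim} collects the definitions and two comparison lemmas. Section~\ref{sec:main} contains the main result, Theorem~\ref{thm:main}. A \emph{section} of $f$ is the scalar ordinary equation obtained from the $k$th equation of~\eqref{eq:dde} by giving constant values to all the state variables other than $x_k(t)$. We prove that the solutions of a sequence of cooperative systems converge if and only if those of countably many sections do. It is even enough that each component be monotone, in either direction, in each off-diagonal variable. Thus competitive systems and negative feedback loops are included. The resulting metrizable topology $\gamma_P$ is the coarsest topology of continuity on every invariant set of such vector fields (Theorem~\ref{thm:optimal}).
\par\smallskip
Section~\ref{sec:integral} asks how far $\gamma_P$ can be described by integrals of the vector field. On the whole class, $\T_P$ is not a topology of continuity, and $\gamma_P$ is not generated by seminorms. However, if the sections have a common one-sided modulus of continuity in the mean, then $\gamma_P$ is exactly the topology $\kappa_P$ of locally uniform convergence of the primitives (Theorem~\ref{thm:kappa}). This contains both theorems of~\cite{LNO} quoted above, needs no assumption on the $m$-bounds, and includes a converse. We also give a topology of integral type which, although not optimal, is of continuity on the whole class.
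\par\smallskip
In Section~\ref{sec:sub} we show that $\kappa_P$ is optimal for the positive solutions of \emph{all} sublinear cooperative equations (Theorem~\ref{thm:sub}). The theorem of~\cite{LNO} on attracting continuous equilibria then holds with no hypothesis on the bounds, and without semicontinuity of the semi-equilibria. Section~\ref{sec:appl} makes the optimal condition explicit for a population model and for a cyclic feedback system.

\section{Preliminaries}\label{sec:prelim}
\subsection{Vector fields and pointwise topologies}
The symbol $|\cdot|$ stands for the maximum norm, $B_r$ for the closed ball of radius $r$ about the origin, $\|\cdot\|$ for the supremum norm, and $\one$ for the vector $(1,\dots,1)$. Vectors and functions are ordered componentwise, and $\ll$ means strict inequality of every component at every point.

\begin{defn}
A Borel function $f\colon\R\times\R^M\to\R^N$ is \emph{Lipschitz Carath\'eodory}, written $f\in\LC(\R^M,\R^N)$, if for each compact $K\subset\R^M$ there are $m,l\in L^1_{loc}$ such that, for a.e.\ $t$,
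\[
|f(t,z)|\le m(t),\qquad |f(t,z)-f(t,\tilde z)|\le l(t)\,|z-\tilde z|\qquad\text{for all } z,\tilde z\in K.
\]
We call $m$ an \emph{$m$-bound} and $l$ an \emph{$l$-bound} of $f$ on $K$. Functions which agree outside a null set of times are identified, and $\LC$ abbreviates $\LC(\R^{2N},\R^N)$.
\end{defn}

We write $z=(x,y)\in\R^{2N}$ for the pair of present and delayed states, and $f^1,\dots,f^N$ for the components of $f$. The \emph{base flow} is $(s,f)\mapsto f{\cdot}s$, where $(f{\cdot}s)(t,z)=f(s+t,z)$. Invariance of a set of vector fields refers to this flow. Unless otherwise stated, $P$ is a countable dense subset of $\R^{2N}$.

\begin{defn}[Sign patterns and sections]
A \emph{sign pattern} is a family $\nu$ of numbers $\nu^k_i\in\{-1,1\}$, with $1\le k\le N$, $1\le i\le 2N$ and $i\ne k$. The set $\MM_\nu$ consists of those $f\in\LC$ such that, for a.e.\ $t$, the function $\nu^k_if^k(t,z)$ is nondecreasing in $z_i$ whenever $i\ne k$. We put $\MM=\bigcup_\nu\MM_\nu$. The pattern $\nu\equiv1$ gives the set $\KK$ of \emph{cooperative} functions.

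For $f\in\LC$, $1\le k\le N$ and $p\in\R^{2N}$, the \emph{section} $f^{k,p}\in\LC(\R,\R)$ is
\[
f^{k,p}(t,v)=f^k(t,p_1,\dots,p_{k-1},v,p_{k+1},\dots,p_{2N}).
\]
\end{defn}

By continuity in $z$, the set $\KK$ is the one defined by Kamke's conditions $(\mathbf K_x)$ and $(\mathbf K_y)$ in~\cite{LNO}. For $f\in\MM_\nu$, a.e.\ $t$, and either choice of sign,
\begin{equation}\label{eq:basic}
\pm\nu^k_i(p_i-z_i)\ge0\ \text{ for all } i\ne k\quad\Longrightarrow\quad \pm\big(f^{k,p}(t,z_k)-f^k(t,z)\big)\ge0 .
\end{equation}

\begin{defn}
The topologies $\sigma_P$, $\kappa_P$ and $\T_P$ on $\LC$ are generated, respectively, by the seminorms
\[
\Big|\int_I f(t,p)\,dt\Big|,\qquad \sup_{J\subset I}\Big|\int_J f(t,p)\,dt\Big|,\qquad \int_I|f(t,p)|\,dt,
\]
where $p\in P$, $I$ is a compact interval with rational endpoints, and $J$ runs over all the subintervals of $I$.
\end{defn}

These topologies are metrizable, and $\sigma_P\le\kappa_P\le\T_P$. Convergence in $\kappa_P$ means locally uniform convergence of $t\mapsto\int_0^tf(s,p)\,ds$ for each $p\in P$. The base flow is clearly continuous for $\kappa_P$ and $\T_P$.

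\subsection{Solutions and skew-product semiflows}
A \emph{maximal curve} is a continuous map $u\colon[s,b)\to\R^d$, $s<b\le\infty$, which is unbounded if $b<\infty$. For maximal curves with the same left endpoint, $u_n\to u$ means the following: on each compact subinterval of the domain of $u$, the curves $u_n$ are defined for large $n$ and converge uniformly to $u$.

This convergence is metrizable. Indeed, put $M(t)=\max_{[s,t]}|u|$, and let $u^*(t)=e^{-M(t)}(1,u(t))$ for $t<b$ and $u^*(t)=0$ for $t\ge b$. Since $|u^*|\le(1+M)e^{-M}$ and $M$ is nondecreasing, $u^*$ is continuous, and $u_n\to u$ if and only if $u_n^*\to u^*$ locally uniformly on $[s,\infty)$.

For $f\in\LC$, $s\in\R$ and $\phi\in\CC$, equation~\eqref{eq:dde} has a unique noncontinuable solution $x(\cdot,s,f,\phi)$ equal to $\phi(\cdot-s)$ on $[s-1,s]$. It is a maximal curve and it depends continuously on $\phi$; see~\cite[Chapter~2]{CL} and use the method of steps. We omit $s$ when $s=0$, and $x_t(f,\phi)\in\CC$ denotes the segment $\theta\mapsto x(t+\theta,f,\phi)$. For $g\in\LC(\R,\R)$, we denote by $\xi(\cdot,s,g,a)$ the forward noncontinuable solution of $v'=g(t,v)$, $v(s)=a$.

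\begin{defn}
Let $E\subset\LC$ be invariant, and let $\U$ be the set of those $(t,f,\phi)\in[0,\infty)\times E\times\CC$ for which $x_t(f,\phi)$ exists. A topology on $E$ is a \emph{topology of continuity} if the base flow $\R\times E\to E$ is continuous, $\U$ is open, and the skew-product semiflow
\[
\Phi\colon\U\to E\times\CC,\qquad (t,f,\phi)\mapsto\big(f{\cdot}t,\,x_t(f,\phi)\big)
\]
is continuous.
\end{defn}

Subsolutions and supersolutions on $[s,T]$ are continuous on $[s-1,T]$, absolutely continuous on $[s,T]$, and satisfy the equation a.e.\ with $\le$ and $\ge$, respectively. The next lemma is well known (cf.\ Walter~\cite{Wa}). It applies in particular to every scalar ordinary equation $v'=g(t,v)$ with $g\in\LC(\R,\R)$.

\begin{lem}\label{lem:comp}
Let $f\in\KK$, and let $u$ be a subsolution and $v$ a supersolution of~\eqref{eq:dde} on $[s,T]$. If $u\le v$ on $[s-1,s]$, then $u\le v$ on $[s,T]$.
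\end{lem}
\begin{proof}
Put $U=(u(t),u(t-1))$, $V=(v(t),v(t-1))$ and $\theta(t)=\max_k\max_{[s-1,t]}(u_k-v_k)^+$. At a.e.\ $t$ with $u_k(t)>v_k(t)$,
\[
(u_k-v_k)'(t)\le f^k(t,\max\{U,V\})-f^k(t,V)\le l(t)\,\theta(t)
\]
for a suitable $l$-bound. Hence $\theta(t)\le\int_s^tl\,\theta$, and $\theta=0$ by Gronwall's inequality.
\end{proof}

\begin{defn}
For $g_n,g\in\LC(\R,\R)$, we write $g_n\Gto g$ if $\xi(\cdot,s,g_n,a)\to\xi(\cdot,s,g,a)$ for all $s,a\in\Q$.
\end{defn}

\begin{lem}\label{lem:scalar}
If $g_n\Gto g$, $s_n\to s$ and $a_n\to a$, then $\xi(\cdot,0,g_n{\cdot}s_n,a_n)\to\xi(\cdot,0,g{\cdot}s,a)$. In particular, the solutions converge for all real initial data, and $g_n{\cdot}s_n\Gto g{\cdot}s$.
\end{lem}
\begin{proof}
Let $\xi=\xi(\cdot,s,g,a)$ be defined on $[s,T]$. Continue it to $[r,T']$, with $r<s$ rational and $T'>T$. Given $\ep>0$, choose rationals $a^-<\xi(r)<a^+$ such that $\xi^\pm=\xi(\cdot,r,g,a^\pm)$ exist and are within $\ep$ of $\xi$ on $[r,T']$. By uniqueness, $\xi^-(s)<a<\xi^+(s)$.

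The solutions $\xi_n^\pm=\xi(\cdot,r,g_n,a^\pm)$ converge to $\xi^\pm$ uniformly on $[r,T']$. Thus $\xi_n^-(s_n)<a_n<\xi_n^+(s_n)$ for large $n$. Then $\xi(\cdot,s_n,g_n,a_n)$ exists and lies between $\xi_n^-$ and $\xi_n^+$ on $[s_n,T']$, so it is eventually within $2\ep$ of $\xi$ there. The uniform continuity of $\xi$ gives the conclusion.
\end{proof}

\section{Monotone semiflows and the optimal topology}\label{sec:main}

This section reduces the continuous dependence for~\eqref{eq:dde} to that for its sections. In the proofs, only the $m$-bounds and $l$-bounds of the limit function appear.

\begin{thm}\label{thm:main}
Let $(f_n)$ be any sequence in $\MM$, and let $f\in\LC$. The following statements are equivalent.
\begin{itemize}
\item[(a)] $f_n^{k,p}\Gto f^{k,p}$ for all $k=1,\dots,N$ and $p\in P$.
\item[(b)] $x(\cdot,s,f_n,\phi)\to x(\cdot,s,f,\phi)$ for every $s\in\Q$ and every affine $\phi\in\CC$ with $\phi(-1),\phi(0)\in\Q^N$.
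\item[(c)] $x(\cdot,f_n{\cdot}s_n,\phi_n)\to x(\cdot,f{\cdot}s,\phi)$ whenever $s_n\to s$ in $\R$ and $\phi_n\to\phi$ in $\CC$.
\end{itemize}
When they hold, {\rm(a)} is true for every $p\in\R^{2N}$.
\end{thm}

\begin{proof}
There are finitely many sign patterns. Splitting the sequence, we may assume that all the $f_n$ lie in the same $\MM_\nu$. Clearly (c) implies (b).

The other two implications follow a common scheme. We shall have an interval $[t_0,T]$, an $l$-bound $l$ of $f$, and an arbitrary $\ep>0$ with $6\ep\exp\big(\int_{t_0}^Tl\big)\le1$. We shall choose a partition $t_0<\dots<t_L=T$, with $I_j=[t_j,t_{j+1}]$. Let $d_j\in[0,\infty]$ be the upper limit, as $n\to\infty$, of the uniform distance up to time $t_j$ between the $n$th solution and its expected limit. This distance is taken to be $\infty$ if the $n$th solution does not reach $t_j$. We shall have $d_0=0$, and we shall prove that
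\begin{equation}\label{eq:rec}
d_j\le1\quad\Longrightarrow\quad d_{j+1}\le d_j+(d_j+6\ep)\int_{I_j}l(t)\,dt .
\end{equation}
By induction, $d_j+6\ep\le6\ep\exp\big(\int_{t_0}^{t_j}l\big)\le1$ for every $j$. Since $d_L$ does not depend on $\ep$, it follows that $d_L=0$, which is the required convergence.
\par\smallskip
(a)$\Rightarrow$(c). By Lemma~\ref{lem:scalar}, (a) also holds for $f_n{\cdot}s_n$ and $f{\cdot}s$. So we may take $s_n=s=t_0=0$. Let $x=x(\cdot,f,\phi)$ be defined on $[-1,T]$, and write
\[
x^n=x(\cdot,f_n,\phi_n),\qquad z(t)=\big(x(t),x(t-1)\big),\qquad z^n(t)=\big(x^n(t),x^n(t-1)\big).
\]
Here $d_j=\limsup_n\max_{[-1,t_j]}|x^n-x|$. Let $m$ and $l$ be bounds of $f$ on $B_r$, where $r=2+\max_{[0,T]}|z|$. Choose the partition so that
\[
t_{j+1}-t_j\le1,\qquad \int_{I_j}m\le\ep,\qquad |z(t)-z(t_j)|\le\ep\ \text{ on } I_j .
\]

Suppose that $d_j\le1$, and let $0<\eta\le\ep$. For each $k$ take $p^{k,\pm}\in P$ with
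\begin{equation}\label{eq:corner}
d_j+4\ep<\pm\nu^k_i\big(p_i^{k,\pm}-z_i(t_j)\big)<d_j+5\ep\qquad\text{for } i\ne k .
\end{equation}
Let $\xi^{k,\pm}$ and $\xi_n^{k,\pm}$ solve the $k$th sections at $p^{k,\pm}$ of $f$ and $f_n$, respectively, with value $x_k(t_j)\pm(d_j+\eta)$ at time $t_j$. Since $\int_{I_j}m\le\ep$, the solutions $\xi^{k,\pm}$ exist on $I_j$ and stay within $d_j+2\ep$ of $x_k(t_j)$. By (a) and Lemma~\ref{lem:scalar}, $\xi_n^{k,\pm}\to\xi^{k,\pm}$ uniformly on $I_j$. Hence, for large $n$ and all $k$,
\begin{equation}\label{eq:large}
|\xi_n^{k,\pm}-x_k(t_j)|\le d_j+3\ep\ \text{ on } I_j,\qquad |x^n-x|<d_j+\eta\ \text{ on }[-1,t_j].
\end{equation}
For these $n$ we claim that $x^n$ exists on $I_j$ and
\begin{equation}\label{eq:squeeze}
\xi_n^{k,-}\le x_k^n\le\xi_n^{k,+}\quad\text{on } I_j,\qquad k=1,\dots,N.
\end{equation}

For $t\in I_j$ we have $t-1\le t_j$, and so $|x^n(t-1)-x(t_j-1)|\le d_j+2\ep$. Consider an interval $[t_j,\tau]\subset I_j$ on which $x^n$ exists and $|x^n-x(t_j)|\le d_j+4\ep$. On it $|z^n-z(t_j)|\le d_j+4\ep$. By~\eqref{eq:basic} and~\eqref{eq:corner}, $x_k^n$ is there a subsolution of the equation of $\xi_n^{k,+}$ and a supersolution of that of $\xi_n^{k,-}$. Lemma~\ref{lem:comp} gives~\eqref{eq:squeeze} on $[t_j,\tau]$. Then~\eqref{eq:large} yields $|x^n-x(t_j)|\le d_j+3\ep$ on $[t_j,\tau]$. Thus the level $d_j+4\ep$ is never reached in $I_j$, which proves the claim.

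The point at which $f^k$ is evaluated in the equation of $\xi^{k,\pm}$ is within $d_j+6\ep$ of $z(t)$. Therefore
\[
|\xi^{k,\pm}(t)-x_k(t)|\le d_j+\eta+(d_j+6\ep)\int_{I_j}l,\qquad t\in I_j .
\]
Letting $n\to\infty$ in~\eqref{eq:squeeze}, and then $\eta\to0$, we obtain~\eqref{eq:rec}.
\par\smallskip
(b)$\Rightarrow$(a). Fix $k$, any $p\in\R^{2N}$, and $t_0,a\in\Q$. Let $\xi=\xi(\cdot,t_0,f^{k,p},a)$ be defined on $[t_0,T]$, with $T\in\Q$, and put $\xi_n=\xi(\cdot,t_0,f_n^{k,p},a)$. Now $d_j=\limsup_n\max_{[t_0,t_j]}|\xi_n-\xi|$. Let $z(t)$ be the point $p$ with its $k$th coordinate replaced by $\xi(t)$. Take bounds $m$ and $l$ of $f$ on $B_r$, where $r=2+\max_{[t_0,T]}|z|$. Choose a partition by rational points with
\[
2r\,(t_{j+1}-t_j)\le\ep,\qquad \int_{I_j}m\le\ep .
\]
In particular, $t_{j+1}-t_j<1$ and $|z(t)-z(t_j)|\le\ep$ on $I_j$.

Suppose that $d_j\le1$, and let $0<\eta\le\ep$. Take $q^\pm\in\Q^{2N}$ such that
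\[
d_j<\pm\big(q_k^\pm-\xi(t_j)\big)<d_j+\eta,\qquad 2\ep<\pm\nu^k_i(q_i^\pm-p_i)<3\ep\quad\text{for } i\ne k .
\]
Let $\phi^\pm$ be affine with $(\phi^\pm(0),\phi^\pm(-1))=q^\pm$. Denote by $z^\pm(t)$ and $z^{n,\pm}(t)$ the pairs of present and delayed states of $x(\cdot,t_j,f,\phi^\pm)$ and $x(\cdot,t_j,f_n,\phi^\pm)$.

We have $|q^\pm|+\ep<r$, the slope of $\phi^\pm$ is at most $2r$, and $\int_{I_j}m\le\ep$. Hence $z^\pm$ exists on $I_j$ and $|z^\pm-q^\pm|\le\ep$ there. By (b), $z^{n,\pm}\to z^\pm$ uniformly on $I_j$. So for large $n$ we have $|z^{n,\pm}-q^\pm|\le2\ep$, and consequently
\[
\pm\nu^k_i\big(z_i^{n,\pm}(t)-p_i\big)>0\qquad\text{for } t\in I_j,\ i\ne k .
\]
By~\eqref{eq:basic}, $z_k^{n,+}$ is a supersolution and $z_k^{n,-}$ a subsolution of $v'=f_n^{k,p}(t,v)$ on $I_j$. Moreover, $q_k^-<\xi_n(t_j)<q_k^+$ for large $n$. It follows that $\xi_n$ exists on $I_j$ and that $z_k^{n,-}\le\xi_n\le z_k^{n,+}$ there.

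Finally, $|z^\pm-z|\le\ep+|q^\pm-z(t_j)|+\ep\le d_j+6\ep$ on $I_j$. Therefore
\[
|z_k^\pm(t)-\xi(t)|\le d_j+\eta+(d_j+6\ep)\int_{I_j}l,\qquad t\in I_j ,
\]
and~\eqref{eq:rec} follows by letting $n\to\infty$ and $\eta\to0$.
\end{proof}

\begin{rmk}
Both directions fail without the sign conditions. Let $N=2$ and $f=(1,0)$. For $f_n=\big(1,(1-n|x_1-t|)^+\big)$, statement (a) holds, but the solution with null initial datum is $(t,t)$. For $f_n=(1,\cos nx_1)$, statement (c) holds, but (a) does not, since $\cos np_1$ does not tend to $0$ for any $p_1$.
\end{rmk}

\begin{defn}[Topology $\gamma_P$]
We denote by $\gamma_P$ the coarsest topology on $\LC$ for which the maps $f\mapsto\xi(\cdot,s,f^{k,p},a)$, with values in the spaces of maximal curves, are continuous for all $k$, all $p\in P$ and all $s,a\in\Q$.
\end{defn}

Convergence in $\gamma_P$ is statement (a) of Theorem~\ref{thm:main}.

\begin{prop}\label{prop:gamma}
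The topology $\gamma_P$ is metrizable and makes the base flow continuous. Each $\MM_\nu$ is closed in $(\LC,\gamma_P)$, and hence so are $\KK$ and $\MM$.
\end{prop}
\begin{proof}
The topology is generated by countably many maps into metrizable spaces, so it is pseudometrizable. Lemma~\ref{lem:scalar} gives the continuity of the base flow.

For $g\in\LC(\R,\R)$ and $a\in\R$, the right derivative of $\xi(\cdot,s,g,a)$ at $s$ is $g(s,a)$ for a.e.\ $s$. Indeed, this holds at the common Lebesgue points of $g(\cdot,a)$ and of an $l$-bound on $[a-1,a+1]$. If $\gamma_P$ does not separate two functions, then their sections at $P$ have the same solutions, by Lemma~\ref{lem:scalar}. The derivative formula shows that the functions coincide. So $\gamma_P$ is metrizable.

Let $f_n\in\MM_\nu$ converge to $f$, and let $p,q\in P$ satisfy $\nu^k_i(q_i-p_i)\ge0$ for $i\ne k$. Comparison and passage to the limit give $\xi(\cdot,s,f^{k,p},a)\le\xi(\cdot,s,f^{k,q},a)$ on their common domain, for all $s$ and $a$. Hence, for a.e.\ $s$, we have $f^{k,p}(s,a)\le f^{k,q}(s,a)$ for all such $p,q$ and all $a\in\Q$. By density and continuity, $f\in\MM_\nu$.
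\end{proof}

\begin{thm}\label{thm:optimal}
Let $E$ be any invariant subset of $\MM$. Then the restriction of $\gamma_P$ to $E$ does not depend on $P$, and it is the coarsest topology of continuity on $E$. More precisely, a topology $\T$ on $E$ which makes the base flow continuous is a topology of continuity if and only if $\T\ge\gamma_P$ on $E$. In particular, $\Phi$ is a continuous monotone local skew-product semiflow on $(\KK,\gamma_P)\times\CC$.
\end{thm}
\begin{proof}
By Proposition~\ref{prop:gamma} and the implication (a)$\Rightarrow$(c), $\gamma_P$ is a topology of continuity. So is every finer topology with a continuous base flow. Monotonicity on $\KK$ follows from Lemma~\ref{lem:comp}.

Conversely, let $\T$ be a topology of continuity. By the compactness of the time intervals involved, each map $f\mapsto x(\cdot,s,f,\phi)$ is continuous from $(E,\T)$ to the space of maximal curves. The countably many maps of this type which occur in (b) thus generate a pseudometrizable topology $\T_0\le\T$, independent of $P$. By Theorem~\ref{thm:main}, $\T_0$ and $\gamma_P$ have the same convergent sequences and limits in $E$. Hence they coincide.
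\end{proof}

The following compactness property replaces the equicontinuity of the $m$-bounds in dynamical arguments.

\begin{prop}\label{prop:compact}
Let $f_n\in\MM$ converge to $f$ in $\gamma_P$. If the solutions $x^n=x(\cdot,f_n,\phi_n)$ exist and are uniformly bounded on $[-1,1]$, then $\{x_1(f_n,\phi_n)\mid n\in\N\}$ is relatively compact in $\CC$.
\end{prop}
\begin{proof}
Let $|x^n|\le r$, and suppose that equicontinuity on $[0,1]$ fails. Along a subsequence with fixed $\nu$ and $k$, there are $0\le s_n<t_n\le1$ with a common limit such that $a_n=x_k^n(s_n)\to a$ and $x_k^n(t_n)\not\to a$. Take $p^\pm\in P$ with $\pm\nu^k_ip_i^\pm>r$ for $i\ne k$. By Lemma~\ref{lem:scalar}, the two numbers $\xi(t_n,s_n,f_n^{k,p^\pm},a_n)$ are defined for large $n$ and tend to $a$. By~\eqref{eq:basic} and comparison, $x_k^n(t_n)$ lies between them, a contradiction.
\end{proof}

\section{Topologies of integral type}\label{sec:integral}

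We now compare $\gamma_P$ with topologies defined directly on the vector fields. Two examples, with $N=1$ and no dependence on the delayed variable, show what cannot be expected on the whole of $\KK$.

\begin{exa}[Kamke's conditions do not suffice for $\T_P$]\label{ex:bump}
For $c>0$, let $f_n(t,x)=c\,(1-n|x-ct|)^+$. Then $0\le f_n\le c$ and $\int_\R f_n(t,x)\,dt=1/n$ for all $x$. So $f_n\to0$ in every $\T_P$. However, $x(t)=ct$ solves $x'=f_n(t,x)$ for all $n$.
\end{exa}

\begin{exa}[The optimal topology is not linear]\label{ex:kurz}
We use an oscillation effect which goes back to Kurzweil~\cite{Ku}. Let $g_n=\sqrt n\,x\cos nt$ and $h_n=\sqrt n\sin nt$. Explicit integration gives $g_n\Gto0$ and $h_n\Gto0$. With $A_n(t)=n^{-1/2}\sin nt$, we have $e^{-A_n}=1-A_n+O(1/n)$, so that
\[
\xi(t,0,g_n+h_n,0)=e^{A_n(t)}\int_0^te^{-A_n(s)}\sqrt n\,\sin ns\,ds\longrightarrow-\frac t2 .
\]
Thus addition is not continuous on $(\KK,\gamma_P)$, and no vector space topology on $\LC$ induces $\gamma_P$ on $\KK$.
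\end{exa}

\subsection{A one-sided condition}
In Example~\ref{ex:bump} the vector fields both rise and fall abruptly. It is enough to exclude one of the two. For $g\in\LC(\R,\R)$ and $R,\delta>0$, define
\begin{align*}
\omega^\pm(t,g,R,\delta)&=\sup\big\{\pm\big(g(t,w)-g(t,v)\big)\ \big|\ -R\le v\le w\le R,\ w-v\le\delta\big\},\\
\Omega(g,R,\delta)&=\min\Big\{\int_{-R}^R\omega^+(t,g,R,\delta)\,dt,\ \int_{-R}^R\omega^-(t,g,R,\delta)\,dt\Big\}.
\end{align*}
These quantities are nonnegative, and they do not change under the \emph{reflection} $g(t,v)\mapsto-g(t,-v)$. If $-R\le w^-\le v\le w^+\le R$ and $|w^\pm-v|\le\delta$, then
\begin{equation}\label{eq:onesided}
g(t,v)\le g(t,w^\mp)+\omega^\pm(t,g,R,\delta).
\end{equation}
We always use~\eqref{eq:onesided} with the sign which realizes the minimum in $\Omega$.

\begin{defn}
A set $E\subset\LC$ satisfies condition $(\mathbf O)$ if
\[
\lim_{\delta\to0}\ \sup_{f\in E}\Omega(f^{k,p},R,\delta)=0\qquad\text{for each } k=1,\dots,N,\ p\in P\text{ and }R>0 .
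\]
\end{defn}

The next lemma describes how $G$-convergence can fail. It will be used twice.

\begin{lem}\label{lem:fail}
Suppose that $g_n\Gto g$ is false. After passing to a subsequence and possibly reflecting all the functions, there exist
\begin{itemize}
\item a solution $\xi$ of $v'=g(t,v)$ on an interval $[s,T]$, a number $R\ge\max\{|s|,|T|,\|\xi\|+2\}$, and an $l$-bound $l$ of $g$ on $[-R,R]$ with $\int_s^Tl\le1/2$;
\item a number $c\in(0,1]$ and solutions $\xi_n$ of $v'=g_n(t,v)$ on intervals $[s,\tau_n]\subset[s,T]$,
\end{itemize}
such that $e_n=\xi_n-\xi$ satisfies $e_n(s)\to0$, $|e_n|\le c$ on $[s,\tau_n]$, and $e_n(\tau_n)=c$.
\end{lem}
\begin{proof}
Take initial data and a compact interval on which the convergence fails, and choose $R$ and $l$ for that interval. Split it into finitely many pieces with $\int l\le1/2$. Let $[s,T]$ be the first piece on which the convergence fails. Then $e_n(s)\to0$. For some $c\in(0,1]$ and infinitely many $n$, the function $|e_n|$ reaches $c$ in $[s,T]$; this includes the case in which $\xi_n$ blows up. Let $\tau_n$ be the first such time, and fix the sign of $e_n(\tau_n)$ along a subsequence.
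\end{proof}

\begin{lem}\label{lem:prim}
Let $g_n,g\in\LC(\R,\R)$, with $\lim_{\delta\to0}\sup_n\Omega(g_n,R,\delta)=0$ for every $R$. Then $g_n\Gto g$ if and only if, for each $v\in\R$,
\begin{equation}\label{eq:prim}
\int_0^tg_n(s,v)\,ds\to\int_0^tg(s,v)\,ds\qquad\text{locally uniformly in } t\in\R .
\end{equation}
\end{lem}
\begin{proof}
Assume~\eqref{eq:prim}, and suppose that we are in the situation of Lemma~\ref{lem:fail}. Fix an integer $K\ge2$, put $\delta=c/K$, and take $n$ so large that $e_n(s)<\delta$. For $i=1,\dots,K-1$, let $t_i$ be the first time at which $e_n=(i+1)\delta$. Let $s_i$ be the last time before $t_i$ at which $e_n=i\delta$. The intervals $J_i=[s_i,t_i]$ depend on $n$. They have disjoint interiors, $i\delta\le e_n\le(i+1)\delta$ on $J_i$, and
\begin{equation}\label{eq:cross}
c-\delta=\sum_{i=1}^{K-1}\int_{J_i}\big[g_n(t,\xi_n(t))-g(t,\xi(t))\big]\,dt .
\end{equation}

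Fix a step function $\chi$ with $|\chi-\xi|\le\delta$ on $[s,T]$. The step functions $w_i^-=\chi+(i-1)\delta$ and $w_i^+=\chi+(i+2)\delta$ do not depend on $n$. On $J_i$ they satisfy
\[
w_i^-\le\xi_n\le w_i^+,\qquad |w_i^\pm-\xi_n|\le3\delta,\qquad |w_i^\pm-\xi|\le c+2\delta\le2 .
\]
Apply~\eqref{eq:onesided} to $g_n$ and the Lipschitz condition to $g$ in~\eqref{eq:cross}. Since the $J_i$ do not overlap,
\[
c-\delta\le\sum_{i=1}^{K-1}\max_\pm\Big|\int_{J_i}(g_n-g)(t,w_i^\pm(t))\,dt\Big|+\Omega(g_n,R,3\delta)+\frac{c+2\delta}2 .
\]
The sum involves a bounded number of increments of the primitives of $(g_n-g)(\cdot,v)$, with $v$ in a fixed finite set. By~\eqref{eq:prim} it tends to $0$. Letting $n\to\infty$ and then $K\to\infty$ gives $c\le c/2$, a contradiction.
\par\smallskip
Conversely, assume that $g_n\Gto g$. Fix $v$, $R\ge|v|+1$ and $0<\ep<1/4$, and let $m,l$ be bounds of $g$ on $[-R,R]$. Split the time interval $[-R,R]$ into finitely many intervals $I_j$ with $\int_{I_j}m\le\ep$. On $I_j$, let $\xi^\pm$ and $\xi_n^\pm$ be the solutions for $g$ and $g_n$ with value $v\pm2\ep$ at the left endpoint. Then $\ep\le\pm(\xi^\pm-v)\le3\ep$ and $\xi_n^\pm\to\xi^\pm$ uniformly. So $0\le\pm(\xi_n^\pm-v)\le4\ep$ for large $n$. By~\eqref{eq:onesided}, a.e.\ on $I_j$,
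\[
g_n(t,v)-g(t,v)\le(\xi_n^\mp-\xi^\mp)'(t)+\omega^\pm(t,g_n,R,4\ep)+3\ep\,l(t).
\]
Integrating over $J\cap I_j$, where $J$ is an interval, and summing over $j$, we get
\[
\limsup_{n\to\infty}\sup_{J\subset[-R,R]}\int_J(g_n-g)(t,v)\,dt\le\sup_n\Omega(g_n,R,4\ep)+3\ep\int_{-R}^Rl .
\]
The right-hand side tends to $0$ with $\ep$. Reflection gives the opposite estimate, and~\eqref{eq:prim} follows.
\end{proof}

\begin{thm}\label{thm:kappa}
Let $E\subset\MM$ satisfy $(\mathbf O)$.
\begin{itemize}
\item[(i)] For $f_n\in E$ and $f\in\LC$, the statements of Theorem~\ref{thm:main} hold if and only if $f_n\to f$ in $\kappa_P$.
\item[(ii)] The set $E$ has the same closure $\overline E$ in $\LC$ for $\kappa_P$ and for $\gamma_P$, and the two topologies coincide on $\overline E$. Moreover, $\overline E\subset\MM$, and $\overline E\subset\KK$ if $E\subset\KK$.
\item[(iii)] On every invariant subset of $\overline E$, the coarsest topology of continuity is $\kappa_P$. On such a set $\T_P$ is a topology of continuity, and $\sigma_P$ is one if and only if it coincides there with $\kappa_P$.
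\end{itemize}
\end{thm}
\begin{proof}
(i) If $f_n\to f$ in $\gamma_P$, apply Lemma~\ref{lem:prim} to $f_n^{k,p}$ with $v=p_k$. This gives convergence in $\kappa_P$.

Conversely, let $f_n\to f$ in $\kappa_P$. As before, we may assume that $f_n\in\MM_\nu$ for all $n$. By Lemma~\ref{lem:prim}, it is enough to show that the primitives of $f_n^k(\cdot,z)$ converge locally uniformly to that of $f^k(\cdot,z)$ for \emph{every} $z\in\R^{2N}$. Fix $k$, $z$, $R\ge|z|+2$, an $l$-bound $l$ of $f$ on $B_R$, and $0<\ep<1$. Choose, in this order,
\begin{itemize}
\item $p\in P$ with $0<\nu^k_i(p_i-z_i)<\ep$ for $i\ne k$;
\item $\delta\in(0,\ep)$ with $\sup_n\Omega(f_n^{k,p},R,\delta)\le\ep$;
\item $q^\pm\in P$ with $0<\pm(q_k^\pm-z_k)<\delta$, and $0<\nu^k_i(q_i^\pm-p_i)<\ep$ for $i\ne k$.
\end{itemize}
Using~\eqref{eq:basic}, then~\eqref{eq:onesided}, and then~\eqref{eq:basic} again,
\[
f_n^k(t,z)\le f_n^{k,p}(t,z_k)\le f_n^k(t,q^\mp)+\omega^\pm(t,f_n^{k,p},R,\delta).
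\]
Since $q^\pm\in P$ and $|q^\pm-z|\le2\ep$, it follows that
\[
\limsup_{n\to\infty}\sup_{J\subset[-R,R]}\int_J(f_n^k-f^k)(t,z)\,dt\le\ep+2\ep\int_{-R}^Rl .
\]
Let $\ep\to0$. The same argument, applied to $-f_n(t,-z)$, $-f(t,-z)$ and the set $-P$, gives the opposite estimate.

(ii) Both topologies are metrizable, so the closures agree by (i). The inclusions follow from Proposition~\ref{prop:gamma}. Given $f_n\in\overline E$, part (i) provides $h_n\in E$ at distance less than $1/n$ from $f_n$ in both metrics. Applying (i) to $(h_n)$ shows that $f_n\to f$ in one topology if and only if $f_n\to f$ in the other.

(iii) This follows from (ii), Theorem~\ref{thm:optimal} and $\sigma_P\le\kappa_P\le\T_P$.
\end{proof}

\begin{rmk}[Comparison with~\cite{LNO}]
Condition $(\mathbf L_x)$ of~\cite{LNO} asks that, on each ball, $f^k$ have a Lipschitz coefficient $u_f(t)$ with respect to $z_k$, with $\{u_f\mid f\in E\}$ bounded in $L^1_{loc}$. It gives $\omega^\pm\le\delta\,u_f$. Condition $(\mathbf K_{xy})$ asks that $f^k$ be nondecreasing in all the variables, and it gives $\omega^-=0$. So each of them implies $(\mathbf O)$. If the $m$-bounds of $E$ are $L^1_{loc}$-equicontinuous, then the primitives at each $p\in P$ are equicontinuous. In that case $\sigma_P$ and $\kappa_P$ give the same closure of $E$ and coincide on it. Hence Theorem~\ref{thm:kappa} contains all parts of \cite[Theorems~3.14 and~3.17]{LNO}.

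For ordinary equations, time reversal preserves $\MM$, $(\mathbf O)$ and $\kappa_P$. The conclusions then also hold backward in time, which covers \cite[Propositions~3.20 and~3.21]{LNO}. We do not treat the vector fields outside $\MM$ which are admitted in \cite[Theorem~3.5]{LNO}.

In Example~\ref{ex:bump} one has $\Omega(f_n,R,\delta)\le2Rc$, with $c$ arbitrarily small. So the limit in $(\mathbf O)$ must be required to vanish, and not merely to be small.
\end{rmk}

\subsection{A topology of integral type for the whole class}
Without $(\mathbf O)$, a sufficient condition is still obtained by testing the diagonal variable along curves of bounded variation. The other $2N-1$ variables are only tested pointwise.

\begin{thm}\label{thm:BV}
Let $\T_{VP}$ be the topology on $\LC$ generated by the seminorms
\[
[f]_{k,p,j}=\sup\Big\{\int_{-j}^j|f^{k,p}(t,w(t))|\,dt\ \Big|\ w\in C([-j,j],\R),\ \|w\|+\Var w\le j\Big\},
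\]
for $k=1,\dots,N$, $p\in P$ and $j\in\N$. Then $\T_{VP}$ is a topology of continuity on $\MM$.
\end{thm}
\begin{proof}
If $t_n\to t$ and $j'\ge j+\sup_n|t_n|$, then
\[
[f_n{\cdot}t_n-f{\cdot}t]_{k,p,j}\le[f_n-f]_{k,p,j'}+[f{\cdot}t_n-f{\cdot}t]_{k,p,j}.
\]
The last term tends to $0$ by the continuity of translations in $L^1_{loc}\big(\R,C([-j,j])\big)$. So the base flow is continuous. By Theorem~\ref{thm:optimal}, it remains to prove that $\T_{VP}\ge\gamma_P$.

Let $f_n\to f$ in $\T_{VP}$, and suppose that Lemma~\ref{lem:fail} applies to some sections $g_n=f_n^{k,p}$ and $g=f^{k,p}$. The function $\mu_n(t)=\max_{[s,t]}e_n$ is absolutely continuous and nondecreasing. Almost everywhere, $\mu_n'=0$ where $\mu_n>e_n$, and $\mu_n'=e_n'$ where $\mu_n=e_n$. Thus $\mu_n'\le|(g_n-g)(t,\xi+\mu_n)|+c\,l$, and
\[
c-e_n(s)\le\int_s^{\tau_n}\big|(g_n-g)(t,\xi(t)+\mu_n(t))\big|\,dt+\frac c2 .
\]
The curves $\xi+\mu_n$, extended by constants, are uniformly bounded and have variation at most $\Var\xi+2$. So the integral tends to $0$, and $c\le c/2$, a contradiction.
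\end{proof}

\section{Sublinear skew-product semiflows}\label{sec:sub}

Let $Q=(0,\infty)^{2N}$. In this section $P$ is a countable dense subset of $Q$, and the phase space is $\Int\CC^+=\{\phi\in\CC\mid\phi\gg0\}$. Its \emph{part metric} is $\varrho(\phi,\psi)=\|\log\phi-\log\psi\|$, where logarithms and exponentials act componentwise.

\begin{defn}
We denote by $\SL$ the set of Borel functions $f\colon\R\times Q\to\R^N$ which have $m$-bounds and $l$-bounds on the compact subsets of $Q$, are cooperative on $Q$, and are \emph{sublinear}: for a.e.\ $t$,
\[
f(t,\lambda z)\ge\lambda f(t,z)\qquad\text{for all } z\in Q\text{ and }\lambda\in(0,1].
\]
\end{defn}

The restriction to $\R\times Q$ of any sublinear cooperative function in the sense of~\cite{LNO} belongs to $\SL$.

\begin{thm}\label{thm:sub}
For $f\in\SL$ and $\phi\in\Int\CC^+$, the solution $x(\cdot,f,\phi)$ exists and is strongly positive on $[-1,\infty)$. The maps $\phi\mapsto x_t(f,\phi)$ are monotone and do not expand $\varrho$. Moreover, for $f_n,f\in\SL$ the following hold.
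\begin{itemize}
\item[(i)] $f_n\to f$ in $\kappa_P$ if and only if $x(\cdot,f_n{\cdot}s_n,\phi_n)\to x(\cdot,f{\cdot}s,\phi)$ locally uniformly whenever $s_n\to s$ and $\phi_n\to\phi$ in $\Int\CC^+$. On every invariant $E\subset\SL$, the coarsest topology of continuity for the semiflow on $E\times\Int\CC^+$ is $\kappa_P$.
\item[(ii)] If $f_n\to f$ in $\kappa_P$ and $(\log\phi_n)$ is bounded, then $\{x_1(f_n,\phi_n)\mid n\in\N\}$ is relatively compact in $\Int\CC^+$.
\end{itemize}
\end{thm}
\begin{proof}
We use the logarithmic change of variables, which is standard for sublinear maps (see Lemmens and Nussbaum~\cite{LN}). The substitution $x=e^w$ turns~\eqref{eq:dde} into the equation given by
\[
\widehat f^{\,k}(t,\zeta)=e^{-\zeta_k}f^k(t,e^\zeta),\qquad \zeta\in\R^{2N}.
\]
Clearly $\widehat f\in\KK$. Sublinearity says that $\widehat f(t,\zeta+h\one)\le\widehat f(t,\zeta)$ for $h\ge0$. Hence, if $\mathbf e_k$ is the $k$th coordinate vector,
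\[
\widehat f^{\,k}(t,\zeta+h\,\mathbf e_k)\le\widehat f^{\,k}(t,\zeta+h\one)\le\widehat f^{\,k}(t,\zeta),\qquad h\ge0 .
\]
So every section of $\widehat f$ has $\omega^+=0$, and the whole set $\{\widehat f\mid f\in\SL\}$ satisfies $(\mathbf O)$.

Let $\beta(t)=\|\log\phi\|+\int_0^{\max\{t,0\}}|\widehat f(s,0)|\,ds$. For a.e.\ $t>0$,
\[
\widehat f^{\,k}\big(t,\beta(t)\one,\beta(t-1)\one\big)\le\widehat f^{\,k}\big(t,\beta(t)\one,\beta(t)\one\big)\le\widehat f^{\,k}(t,0)\le\beta'(t).
\]
Thus $\beta\one$ is a supersolution, and in the same way $-\beta\one$ is a subsolution. Lemma~\ref{lem:comp} gives $|w|\le\beta$, and hence global existence. It also gives monotonicity. If $w$ is a solution and $h\ge0$, then $w+h\one$ is a supersolution. This proves that $\varrho$ is not expanded.

Finally, $f_n\to f$ in $\kappa_P$ if and only if $\widehat f_n\to\widehat f$ in $\kappa_{\log P}$. So (i) follows from Theorem~\ref{thm:kappa}. In (ii), the transformed solutions stay within $\sup_n\|\log\phi_n\|$ of the solutions $x(\cdot,\widehat f_n,0)$, which converge on $[-1,1]$. Therefore Proposition~\ref{prop:compact} applies to them.
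\end{proof}

\begin{rmk}
The boundary of the cone cannot be included, even for $\T_P$. Let $N=1$, $f_n(x)=1$ for $x\le0$, and
\[
f_n(x)=\max\big\{1-e^{n^2}x,\ \min\{nx,1\}\big\}\qquad\text{for } x\ge0 .
\]
These functions are Lipschitz, and sublinear on $[0,\infty)$. For each $x$, we have $f_n(x)=1$ when $n$ is large. The solution starting at $0$ is bounded above by the solution $e^{nt-n^2}$ on $[0,n-1]$. So it tends to $0$ and not to $t$.
\end{rmk}

We turn to the long-term behavior. Let $E$ be an invariant set of vector fields whose restrictions to $\R\times Q$ belong to $\SL$. Give $E$ any metric for which the base flow is continuous and convergence implies $\kappa_P$-convergence of the restrictions. For instance, $E$ may be any invariant subset of $(\SL,\kappa_P)$. By Theorem~\ref{thm:sub}(i), all the settings of \cite[Theorem~4.10]{LNO} are included.

A map $a\colon E\to\Int\CC^+$ is a \emph{sub-equilibrium} if $a(f{\cdot}t)\le x_t(f,a(f))$ for all $f\in E$ and $t\ge0$. \emph{Super-equilibria} and \emph{equilibria} are defined with $\ge$ and $=$. We call $g\in E$ \emph{eventually strongly sublinear} if, for each $\phi\gg0$ and $\lambda\in(0,1)$, one has $x_t(g,\lambda\phi)\gg\lambda\,x_t(g,\phi)$ for all large $t$. Let $E_\pm$ be the set of those $f\in E$ such that $f{\cdot}t_n$ converges to an eventually strongly sublinear $g\in E$ for some sequence $t_n\to\pm\infty$.

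\begin{thm}\label{thm:dyn}
Let $a\le b$ be a sub-equilibrium and a super-equilibrium such that $\log a$ and $\log b$ are locally bounded on $E$. Then:
\begin{itemize}
\item[(i)] the limits
\[
u(f)=\lim_{\tau\to\infty}x_\tau\big(f{\cdot}(-\tau),a(f{\cdot}(-\tau))\big),\qquad v(f)=\lim_{\tau\to\infty}x_\tau\big(f{\cdot}(-\tau),b(f{\cdot}(-\tau))\big)
\]
exist and define equilibria, with $a\le u\le v\le b$;
\item[(ii)] if $f\in E_-$, then $u(f)=v(f)$, and $f$ is a continuity point of $u$ and $v$;
\item[(iii)] if $f\in E_+$ and $\phi\gg0$, then $\varrho\big(u(f{\cdot}t),x_t(f,\phi)\big)\to0$ as $t\to\infty$, and the same holds for $v$.
\end{itemize}
\end{thm}

Local boundedness is weaker than the semicontinuity assumed in~\cite{LNO}. The monotone iteration and the contraction argument below follow Chueshov~\cite{Ch} and \cite[Theorems~4.4 and~4.10]{LNO}.

\begin{proof}
(i) Let $a_\tau(f)$ and $b_\tau(f)$ be the expressions under the limits. By monotonicity and the cocycle identity, $a_\tau$ is nondecreasing in $\tau$, $b_\tau$ is nonincreasing, and $a\le a_\tau\le b_\tau\le b$. For $\tau\ge1$ we have $a_\tau(f)=x_1\big(f{\cdot}(-1),a_{\tau-1}(f{\cdot}(-1))\big)$. By Theorem~\ref{thm:sub}(ii), this monotone family is relatively compact, so it converges. Passing to the limit in $x_t(f,a_\tau(f))=a_{t+\tau}(f{\cdot}t)$ shows that $u$ is an equilibrium. The same applies to $v$.
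\par\smallskip
For (ii) and (iii), fix $f\in E_\pm$, with its sequence $(t_n)$ and its limit $g$.

\emph{Claim.} Let $x$ and $y$ be positive solutions for $f$, on $[-1,\infty)$ in the case of $E_+$ and on $\R$ in the case of $E_-$. Suppose that the segments $\log x_{t_n-1}$ and $\log y_{t_n-1}$ are bounded. Then $r(t)=\varrho(x_t,y_t)\to0$ as $t\to\infty$ in the first case, and $x=y$ in the second.

The function $r$ is nonincreasing and bounded along $(t_n-1)$. So it has a finite limit $r_*$ as $t\to\pm\infty$. By Theorem~\ref{thm:sub}(ii), we may assume that $x_{t_n}\to\phi_1$ and $y_{t_n}\to\phi_2$ in $\Int\CC^+$. By Theorem~\ref{thm:sub}(i),
\[
\varrho\big(x_t(g,\phi_1),x_t(g,\phi_2)\big)=\lim_{n\to\infty}r(t_n+t)=r_*\qquad\text{for all } t\ge0 .
\]
Suppose that $\lambda=e^{-r_*}<1$. Since $\phi_2\ge\lambda\phi_1$, we have $x_t(g,\phi_2)\gg\lambda\,x_t(g,\phi_1)$ for large $t$. The same is true with the indices exchanged. Then the distance above is less than $r_*$, which is impossible. So $r_*=0$. In the second case, $0\le r\le r_*$ gives $x=y$. The claim is proved.
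\par\smallskip
Let $V$ be an open neighborhood of $g{\cdot}(-1)$ on which $\|\log a\|$ and $\|\log b\|$ are at most some constant $C$. The same bound then holds for $u$ and $v$ on $V$, and $f{\cdot}(t_n-1)\in V$ for large $n$. The claim gives $u(f)=v(f)$ for $f\in E_-$. It also gives (iii), because $x_t(f,\phi)$ stays at bounded $\varrho$-distance from $u(f{\cdot}t)$ and $v(f{\cdot}t)$.

It remains to prove continuity at $f\in E_-$. Let $f_j\to f$. For each $i\in\N$, the sequence $\log u(f_j{\cdot}(-i-1))$ is bounded in $j$. So $\big(u(f_j{\cdot}(-i))\big)_j$ is relatively compact in $\Int\CC^+$, by Theorem~\ref{thm:sub}(ii). By a diagonal argument and Theorem~\ref{thm:sub}(i), every subsequence has a further one along which $u(f_j{\cdot}t)\to y_t$ for all $t\in\R$, where $y$ is a positive solution for $f$ on $\R$.

For each large $n$, we have $f_j{\cdot}(t_n-1)\in V$ when $j$ is large. Hence $\|\log y_{t_n-1}\|\le C$, and the claim gives $y_0=u(f)$. Therefore $u(f_j)\to u(f)$. The proof for $v$ is the same.
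\end{proof}

\section{Applications}\label{sec:appl}

The two models studied in \cite[Section~5]{LNO} are the population equation
\[
x'(t)=-\alpha(t)\,x(t)+h(t,x(t-1))
\]
and the cyclic feedback system
\[
x_1'=h(t,x_N)-\alpha_1(t)\,x_1,\qquad x_k'=x_{k-1}-\alpha_k(t)\,x_k\quad(2\le k\le N).
\]
Both have the form
\begin{equation}\label{eq:model}
f^k(t,z)=-\alpha^k(t)\,z_k+H^k(t,z),\qquad k=1,\dots,N,
\end{equation}
where $\alpha^k\in L^1_{loc}$, $H\in\MM$, and $H^k$ does not depend on $z_k$. In~\cite{LNO} the coefficients $\alpha^k$ are nonnegative and lie in a bounded subset of $L^1_{loc}$, the feedback $h$ is nondecreasing, and strong topologies are used. In the next result the coefficients are arbitrary, and $h$ may be nondecreasing or nonincreasing.

\begin{prop}
Let $f_n$ and $f$ have the form~\eqref{eq:model}, and put $A_n^k(t)=\int_0^t\alpha_n^k$ and $A^k(t)=\int_0^t\alpha^k$. The solutions converge in the sense of Theorem~\ref{thm:main}{\rm(c)} if and only if, for all $k$ and $p\in P$,
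\begin{equation}\label{eq:crit}
A_n^k(t)\to A^k(t)\quad\text{and}\quad\int_0^te^{A_n^k(s)}H_n^k(s,p)\,ds\to\int_0^te^{A^k(s)}H^k(s,p)\,ds
\end{equation}
locally uniformly on $\R$. If the negative parts of the $\alpha_n^k$ are bounded in $L^1_{loc}$, then the exponential factors in~\eqref{eq:crit} may be omitted.
\end{prop}
\begin{proof}
The sections are linear, and
\[
\xi(t,s,f^{k,p},a)=e^{A^k(s)-A^k(t)}\,a+e^{-A^k(t)}\int_s^te^{A^k(r)}H^k(r,p)\,dr .
\]
So~\eqref{eq:crit} implies statement (a) of Theorem~\ref{thm:main}. Conversely, assume (a). Subtracting the solutions with $a=1$ and $a=0$ shows that $A_n^k(t)-A_n^k(s)\to A^k(t)-A^k(s)$ locally uniformly in $t\ge s$. Since $s$ can be any negative rational and all the primitives vanish at $0$, the first limit in~\eqref{eq:crit} follows. The solutions with $a=0$ then give the second one.

For the last assertion, the sections of $f_n$ satisfy $\omega^+\le\delta\max\{-\alpha_n^k,0\}$, so $(\mathbf O)$ holds. By Theorem~\ref{thm:kappa}, (c) is equivalent to convergence in $\kappa_P$. The unweighted conditions clearly imply this convergence. Conversely, (c) gives both $\kappa_P$-convergence and $A_n^k\to A^k$, and these imply the unweighted conditions.
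\end{proof}

Example~\ref{ex:kurz} shows that the exponential factors are needed in general. Nonlinear mortality and harvesting are also covered. Consider all the Lipschitz Carath\'eodory equations
\[
x'(t)=-\mu(t,x(t))+h(t,x(t-1)),
\]
with $\mu$ nondecreasing in the state, and $h$ either nondecreasing in the state for a.e.\ $t$ or nonincreasing for a.e.\ $t$. This family allows arbitrarily steep harvesting thresholds, and it satisfies neither $(\mathbf L_x)$ nor $(\mathbf K_{xy})$. All its sections have $\omega^+=0$. By Theorem~\ref{thm:kappa}, its coarsest topology of continuity is $\kappa_P$.

\end{document}
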